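\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Unboundedness of complements in positive characteristic]{Unboundedness of complements for log Fano pairs in positive characteristic}
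\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that Shokurov's theorem on the boundedness of complements with arbitrary coefficients fails in every positive characteristic. If $q\ge5$ is a power of the characteristic, then for every $N$ there is a klt log Fano pair of dimension $q$ without an $n$-complement for any $n\le N$. We also show that the theorem, with its divisibility condition on $n$, fails for smooth threefolds in characteristic $3$ and for fourfolds in characteristic $2$, and that it fails for klt singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$.

Complements were defined by Shokurov \cite{Sho92} as a way to select anti-pluricanonical divisors with mild singularities. In characteristic zero, their indices are bounded on varieties of Fano type of fixed dimension. Birkar proved this for hyperstandard coefficients \cite{Bir19} and used it to prove the boundedness of Fano varieties \cite{Bir21}. Han, Liu and Shokurov extended it to coefficients satisfying the descending chain condition (DCC) \cite{HLS19}. Shokurov then removed every condition on the coefficients for pairs with a klt $\Rr$-complement \cite[Theorem 3(1)]{Sho20}; see also \cite{CHHX25}. In particular, the following question has a positive answer in characteristic zero.

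\begin{ques}\label{ques}
Fix a ground field and positive integers $d$ and $l$. Is there a finite set $\cN$ of positive multiples of $l$ such that every klt log Fano pair of dimension $d$ has an $n$-complement with $n\in\cN$?
\end{ques}

Much less is known in positive characteristic, where the vanishing theorems used to lift complements fail. For hyperstandard coefficients, X.~Jiang has obtained boundedness results for threefolds of Fano type in large characteristic \cite{Jia25,Jia26}. Shokurov observed that multiple fibres of elliptic fibrations cause difficulties in positive characteristic \cite[\S1]{Sho00}, but these fibrations are not of Fano type. His unbounded examples in characteristic zero \cite[Example 11]{Sho20} have no klt $\Rr$-complement. Note also that a single failure of vanishing says nothing about Question \ref{ques}, because $\cN$ may depend on $p$.

\medskip

Our main result answers Question \ref{ques} negatively in every positive characteristic, already for $l=1$. The examples fail the non-vanishing that is necessary for a complement to exist.

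\begin{thm}\label{thm:main}
Let $q\ge5$ be a power of $p$, and let $d\ge q$. For every positive integer $N$ there is a $\Qq$-factorial rational klt log Fano pair $(X,B)$ of dimension $d$ over $k$, with a klt $\Qq$-complement, such that
$$|-nK_X-\lf(n+1)B\rf|=\emptyset\qquad\text{for all }1\le n\le N.$$
In particular, $(X,B)$ has no $n$-complement with $n\le N$.
\end{thm}

Thus one can take $d=p$ if $p\ge5$, $d=8$ if $p=2$, and $d=9$ if $p=3$. In characteristics $2$ and $3$ we can lower the dimension if we disregard finitely many indices.

\begin{thm}\label{thm:low}
Let $(p,q)=(3,3)$ or $(2,4)$. There is an integer $n_0$ with the following property.

For every $N\ge n_0$ there is a $\Qq$-factorial rational klt log Fano pair $(X,B)$ of dimension $q$ over $k$, with a klt $\Qq$-complement, such that
$$|-nK_X-\lf(n+1)B\rf|=\emptyset\qquad\text{for all }n_0\le n\le N.$$
If $p=3$, the threefold $X$ can be taken to be smooth.
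\end{thm}

Hence the answer to Question \ref{ques} is negative for $d=q$ and $l=n_0$ in these two cases.

\medskip

Shokurov's theorem also applies to germs of singularities. This case fails as well.

\begin{thm}\label{thm:local}
Let $q\ge3$ be a power of $p$. Put $n_0=1$ if $q\ge5$, and let $n_0$ be as in Theorem \ref{thm:low} otherwise. For every $N\ge n_0$ there is a klt germ $(o\in C,B_C)$ of dimension $q+1$ over $k$ which has no $n$-complement with $n_0\le n\le N$.
\end{thm}

The coefficients in our examples do not lie in a DCC set, and the dimension grows with $p$. We do not decide the boundedness of complements for DCC coefficients, or in a fixed dimension when $p$ is large; see Remark \ref{rem:limits}.

\medskip
\noindent{\bf Sketch of proofs.}
Let $Q$ be the curve $x^q=t$ in $\Pp^1_t\times\Pp^1_x$, and let $(V,\Delta)$ be the fibre product of $q-1$ copies of $(\Pp^1\times\Pp^1,\frac2qQ)$ over $\Pp^1_t$. This pair is lc. It has an lc place $S$ whose function field contains $t^{1/q}$, so every fibre of $S\to\Pp^1_t$ has multiplicity $q$. As a result, over \emph{every} point of $\Pp^1_t$ there is a divisor of log discrepancy $1$ along which the fibre of $V$ has multiplicity $q$. We extract $S$ and finitely many such divisors $E_j$. For any $b_j\in(0,1)$ with $\sum b_j<2$, the resulting variety $X$ carries a klt log Fano boundary with coefficient close to $1$ along $S$ and at least $b_j$ along $E_j$; see Proposition \ref{prop:pair}.

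An $n$-complement of this boundary must contain $S$ with coefficient $1$. This determines its horizontal part and forces its coefficients along the $E_j$ to lie in $\frac qn\Zz$, with sum at most $2$; see Proposition \ref{prop:rigid}. So each number $\lf(n+1)b_j\rf$ has to be rounded up to a multiple of $q$. When $q\ge3$, this costs more on average than the floor saves. Lemmas \ref{lem:explicit} and \ref{lem:asymptotic} give sequences $(b_j)$ for which the total exceeds $2n$ for all $n$, respectively for all large $n$.

The use of an inseparable multisection of a ruled surface goes back to the Keel--McKernan surfaces in characteristic $2$ \cite{KM99}. See \cite{CT19,Tan20} for related pathologies. Fibre powers were used in \cite{CEKZ21} to amplify a pathology of a fibred surface.

\medskip
\noindent\textit{Structure of the paper.}
Section \ref{sec2} contains the two arithmetic lemmas and our conventions. Section \ref{sec3} studies the pair $(V,\Delta)$. Theorems \ref{thm:main} and \ref{thm:low} are proved in Section \ref{sec4}, and Theorem \ref{thm:local} in Section \ref{sec5}.

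\section{Preliminaries}\label{sec2}

\subsection{Arithmetic of coefficients}

\begin{defn}
For a positive integer $q$ and a real number $x\ge0$, put
$$\varphi_q(x):=q\left\lceil\frac{\lf x\rf}{q}\right\rceil.$$
This is the least multiple of $q$ which is at least $\lf x\rf$.
\end{defn}

We have $\varphi_q(x)=0$ for $x<1$, $\varphi_q(x)\ge q$ for $x\ge1$, and $\varphi_q(x)>x-1$ for all $x$.

\begin{lem}\label{lem:explicit}
Let $q\ge5$ be an integer, and let $b_j:=\frac4{j(j+1)}$ for $j\ge2$. Then $b_j\in(0,1)$, $\sum_{j\ge2}b_j=2$, and
$$\sum_{j\ge2}\varphi_q\big((n+1)b_j\big)>2n$$
for every positive integer $n$.
\end{lem}

\begin{proof}
We have $0<b_j\le\frac23$ and $\sum_{j=2}^{w-1}b_j=2-\frac4w$ for $w\ge2$. This gives the first two assertions.

Put $m:=n+1\ge2$, and let $u$ be the least positive integer with $u(u+1)>4m$. Then $u\ge3$, and $mb_j\ge1$ for $2\le j\le u-1$. Put $w:=\lceil u/2\rceil\ge2$. We use $\varphi_q(mb_j)\ge mb_j-1$ for $2\le j\le w-1$, and $\varphi_q(mb_j)\ge5$ for $w\le j\le u-1$. This gives
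\begin{align*}
\sum_{j\ge2}\varphi_q(mb_j)&\ge 2m-\frac{4m}{w}-(w-2)+5(u-w)\\
&>2m+2-\frac{u(u+1)}{w}+5u-6w.
\end{align*}
The last expression equals $2m$ if $u=2w$, and $2m-1$ if $u=2w-1$. Both numbers exceed $2n$.
\end{proof}

\begin{lem}\label{lem:asymptotic}
Let $q\ge3$ be an integer. There are an infinite sequence of numbers $b_j\in(0,1)$ with $\sum_jb_j=2$ and a positive integer $n_0$ such that
$$\sum_j\varphi_q\big((n+1)b_j\big)>2n$$
for every $n\ge n_0$.
\end{lem}

\begin{proof}
Put $\psi(x):=\varphi_q(x)-x$. This function has period $q$. It equals $-x$ on $[0,1)$ and $q-x$ on $[1,q)$, so its mean value is
$$\mu=\frac1q\left(-\frac12+\frac{(q-1)^2}{2}\right)=\frac{q-2}{2}>0.$$
For $\gamma>1$ and $\theta:=1/\gamma$, the substitution $x=u^{-\gamma}$ gives
$$I(\gamma):=\int_0^\infty\psi(u^{-\gamma})\,du
=-\frac{\theta}{1-\theta}+\mu+\theta\int_1^\infty(\psi(x)-\mu)x^{-1-\theta}\,dx.$$
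The function $\psi-\mu$ has a bounded primitive. Integration by parts shows that the last integral is bounded independently of $\theta$. Hence $I(\gamma)\to\mu$ as $\gamma\to\infty$, and we fix $\gamma$ with $I(\gamma)>0$.

Choose $j_0$ so large that $\sum_{j\ge j_0}j^{-\gamma}>2j_0^{-\gamma}$. For $j\ge j_0$ put $b_j:=cj^{-\gamma}$, where $c$ is determined by $\sum_{j\ge j_0}b_j=2$. Then $b_j\in(0,1)$. With $m:=n+1$ and $J:=(cm)^{1/\gamma}$, we have
$$\frac1J\bigg(\sum_{j\ge j_0}\varphi_q(mb_j)-2m\bigg)=\frac1J\sum_{j\ge j_0}\psi\big((j/J)^{-\gamma}\big).$$
The function $u\mapsto\psi(u^{-\gamma})$ is bounded and has countably many discontinuities. For $u>1$ it is the monotone integrable function $-u^{-\gamma}$. So these Riemann sums converge to $I(\gamma)>0$ as $m\to\infty$, and the lemma follows.
\end{proof}

\subsection{Pairs and singularities}

We follow \cite{Kol13}. A \emph{pair} $(X,B)$ is a normal variety $X$ with an effective $\Qq$-divisor $B$ such that $K_X+B$ is $\Qq$-Cartier. We write $a(E,X,B)$ for the log discrepancy of a prime divisor $E$ over $X$. The pair is \emph{lc} (respectively \emph{klt}) if $a(E,X,B)\ge0$ (respectively $>0$) for all $E$. These definitions do not require resolution of singularities. A projective pair is \emph{log Fano} if $-(K_X+B)$ is ample.

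A reduced simple normal crossing pair is lc in every characteristic \cite[Corollary 2.11]{Kol13}. Hence, if $\xi_1,\dots,\xi_d$ are polynomial coordinates on $\Aa^d$ and $E$ is a prime divisor over $\Aa^d$, then
\begin{equation}\label{eq:snc}
a(E,\Aa^d,0)\ge\sum_{i=1}^d\ord_E(\xi_i).
\end{equation}
Equality holds if $\ord_E$ is monomial in these coordinates.

\begin{defn}
A variety is \emph{locally toric} if it has a Zariski open cover by varieties isomorphic to open subsets of simplicial toric varieties.
\end{defn}

\begin{lem}\label{lem:toric}
Let $X$ be a locally toric projective variety. Then $X$ is $\Qq$-factorial and klt. If $G$ is a general member of a very ample linear system, then $(X,G)$ is lc.
\end{lem}

\begin{proof}
The first assertion is local and holds for simplicial toric varieties. Fix a finite cover by toric charts $U$. Their torus orbits give finitely many smooth locally closed subvarieties of $X$. By Bertini's theorem, $G$ is transversal to all of them.

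Let $U'\to U$ be induced by a toric resolution, and let $\partial U'$ and $\partial U$ be the toric boundaries. Each orbit of $U'$ maps smoothly to an orbit of $U$. So the sum of $\partial U'$ and the pullback of $G$ is a reduced simple normal crossing divisor. Since $K_{U'}+\partial U'$ is the pullback of $K_U+\partial U$, the pair $(U,\partial U+G|_U)$ is lc.
\end{proof}

\subsection{Complements}

\begin{defn}
Let $(X,B)$ be a projective pair. A \emph{klt $\Qq$-complement} of $(X,B)$ is a klt pair $(X,B^+)$ with $B^+\ge B$ and $K_X+B^+\sim_\Qq0$.

For a positive integer $n$, an \emph{$n$-complement} of $(X,B)$ is an lc pair $(X,B^+)$ with
$$n(K_X+B^+)\sim0\qquad\text{and}\qquad nB^+\ge n\lf B\rf+\lf(n+1)\{B\}\rf.$$
For a germ $(o\in X,B)$, the conditions are imposed on a neighborhood of $o$.
\end{defn}

If $(X,B)$ is projective and klt, and $(X,B^+)$ is an $n$-complement, then $nB^+-\lf(n+1)B\rf$ belongs to $|-nK_X-\lf(n+1)B\rf|$. So there is no $n$-complement when this linear system is empty.

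\section{Inseparable lc places}\label{sec3}

\subsection{An lc pair over the projective line}
The following notation is used in Sections \ref{sec3} and \ref{sec4}.

\medskip
\noindent{\bf Notation $(\star)$.}
Let $q\ge3$ be a power of $p$. Let
$$V:=\Pp^1\times(\Pp^1)^{q-1},$$
with coordinates $t,x_1,\dots,x_{q-1}$ on the standard chart $\Aa^q$, and let $\pi:V\to\Pp^1$ be the projection to the first factor. Let $Q_i$ be the closure of $\{x_i^q=t\}$, and put
$$\Delta:=\frac2q\sum_{i=1}^{q-1}Q_i.$$
For $s\in\Pp^1(k)$ put $F_s:=\pi^{-1}(s^q)$ and $P_s:=(s^q,s,\dots,s)$. The points $P_s$ form a smooth rational curve $\Gamma$.

We also use the following polynomial coordinates on $\Aa^q$:
$$x:=x_1,\qquad y_i:=x_i-x_1\quad(2\le i\le q-1),\qquad z:=x_1^q-t.$$
In these coordinates $\Gamma=\{y_2=\dots=y_{q-1}=z=0\}$. For $i\ge2$ and $s\in k$,
\begin{equation}\label{eq:equations}
Q_1=\{z=0\},\qquad Q_i=\{z+y_i^q=0\},\qquad F_s=\{(x-s)^q-z=0\}.
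\end{equation}
For $s\in k$, let $S$ and $E_s$ be the divisors over $V$ whose valuations are monomial in $(x-s,y_2,\dots,y_{q-1},z)$, with weights
$$w_S:=(0,1,\dots,1,q)\qquad\text{and}\qquad w_E:=(1,1,\dots,1,q)$$
respectively. The divisor $S$ does not depend on $s$. Its center is $\Gamma$, and the center of $E_s$ is $P_s$.

\medskip

Let $F$ be the class of a fibre of $\pi$, and $H_i$ the class of $\{x_i=0\}$. Then $Q_i\sim qH_i+F$ and $-K_V\sim2F+2\sum H_i$. Therefore
\begin{equation}\label{eq:class}
-q(K_V+\Delta)\sim2F.
\end{equation}

The group $\PGL_2(k)$ acts on $V$ as follows. An element $g$ acts in the usual way on each $x_i$, and on $t$ through the matrix of $q$-th powers of its entries. This action preserves each $Q_i$ and permutes the fibres of $\pi$. The translates of $\Aa^q$ cover $V$.

\begin{lem}\label{lem:lc}
For every finite set $\Sigma\subseteq\Pp^1(k)$, the pair $(V,\Delta+\frac1q\sum_{s\in\Sigma}F_s)$ is lc.
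\end{lem}

\begin{proof}
Let $E$ be a prime divisor over $V$, and put $v:=\ord_E$. The center of $E$ lies in at most one fibre of $\pi$. By the group action, we may assume that the center meets $\Aa^q$ and lies in no fibre other than $F_0$. Put $z_i:=x_i^q-t$. We have to show that
\begin{equation}\label{eq:lc}
\frac2q\sum_{i=1}^{q-1}v(z_i)+\frac1qv(t)\le a(E,V,0).
\end{equation}
After renumbering the $x_i$, we may assume that $v(z_1)\ge v(z_i)$ for all $i$.

Suppose first that $v(t)\le v(z_1)$. From $y_i^q=z_i-z_1$ and $x^q=z_1+t$ we get $v(z_i)\le qv(y_i)$ for $i\ge2$ and $v(t)\le qv(x)$. In particular,
$$\frac2qv(z_i)\le\frac1qv(z_1)+v(y_i)\qquad(2\le i\le q-1).$$
So the left side of \eqref{eq:lc} is at most
$$\left(\frac2q+\frac{q-2}{q}\right)v(z_1)+\sum_{i=2}^{q-1}v(y_i)+v(x).$$
Now \eqref{eq:lc} follows from \eqref{eq:snc} for the coordinates $(x,y_2,\dots,y_{q-1},z)$.

Suppose next that $v(t)>v(z_1)$. Then $x_i^q=z_i+t$ gives $v(z_i)=qv(x_i)$ for all $i$, and hence $\frac2qv(z_i)\le v(x_i)+\frac1qv(t)$. The left side of \eqref{eq:lc} is then at most $v(t)+\sum_iv(x_i)$. We conclude by \eqref{eq:snc} for the coordinates $(t,x_1,\dots,x_{q-1})$.
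\end{proof}

\begin{lem}\label{lem:val}
Under {\bf Notation $(\star)$}, the following hold.
\begin{enumerate}
\item $a(S,V,\Delta)=0$ and $a(E_s,V,\Delta)=1$.
\item $\ord_S(F_s)=0$, $\ord_{E_s}(F_s)=q$, and $\ord_{E_s}(F_{s'})=0$ for $s'\ne s$.
\item Let $\nu:(\Pp^1)^q\to V$ be the morphism $(w,x_1,\dots,x_{q-1})\mapsto(w^q,x_1,\dots,x_{q-1})$. For $h\in k(V)^\times$, the number $\ord_S(h)$ is the order of $\nu^*h$ along the diagonal $\{w=x_1=\dots=x_{q-1}\}$. In particular, $\ord_S$ is $\PGL_2(k)$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
Summing the weights gives $a(S,V,0)=2q-2$ and $a(E_s,V,0)=2q-1$. By \eqref{eq:equations}, each $Q_i$ has order $q$ along $S$ and along $E_s$. So $\Delta$ has order $2q-2$ along both, which proves (1). Part (2) also follows from \eqref{eq:equations}.

The order along the diagonal is monomial in $(x,y_2,\dots,y_{q-1},x-w)$ with weights $(0,1,\dots,1,1)$. Since $\nu^*z=(x-w)^q$, its restriction to $k(V)$ is $\ord_S$. The last assertion holds because $\nu$ is equivariant for the diagonal action on $(\Pp^1)^q$.
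\end{proof}

\subsection{Anti-pluricanonical divisors}

\begin{prop}\label{prop:rigid}
Let $n$ be a positive integer, and let $D\in|-nK_V|$ satisfy $a(S,V,\frac1nD)\le0$. Then $q\mid2n$, and
$$D=n\Delta+\pi^*M$$
for an effective integral divisor $M$ of degree $2n/q$ on $\Pp^1$. In particular,
$$a\Big(E_s,V,\frac1nD\Big)=1-\frac qn\mult_{s^q}M\qquad\text{for all }s\in k.$$
\end{prop}

\begin{proof}
The divisor $D$ is given by a non-zero polynomial $h(t,x_1,\dots,x_{q-1})$ of degree at most $2n$ in each variable. The hypothesis says that $\ord_S(h)\ge2n(q-1)$.

Put $t=w^q$ and $u_i:=x_i-w$, and regard $h$ as a polynomial in $u_1,\dots,u_{q-1}$ over $k[w]$. It has degree at most $2n$ in each $u_i$. By Lemma \ref{lem:val}(3), each of its monomials has total degree at least $2n(q-1)$. Only one monomial satisfies both conditions, so
$$h=g\prod_{i=1}^{q-1}(x_i-w)^{2n}\qquad\text{with }0\ne g\in k[w].$$
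As a polynomial in the $x_i$, $h$ has coefficients in $k[w^q]$. The coefficient of $\prod_{i\ge1}x_i^{2n}$ is $g$, and that of $\prod_{i\ge2}x_i^{2n}$ is $gw^{2n}$. Hence $g\in k[t]$ and $q\mid2n$, and
$$h=g(t)\prod_{i=1}^{q-1}(x_i^q-t)^{2n/q}.$$

Since $h$ has degree exactly $2n$ in each $x_i$, no divisor $\{x_i=\infty\}$ is a component of $D$. So $D-n\Delta=\pi^*M$ for an effective integral divisor $M$. Its degree is $2n/q$ by \eqref{eq:class}. The last formula follows from Lemma \ref{lem:val}(1) and (2).
\end{proof}

\section{Unboundedness of complements for log Fano pairs}\label{sec4}

\subsection{Construction of the pairs}

\begin{lem}\label{lem:model}
Let $s_1,\dots,s_r\in k$ be distinct. There is a projective birational morphism $f:X\to V$, which is an isomorphism over $V\setminus\Gamma$, such that
\begin{enumerate}
\item $X$ is locally toric,
\item $S,E_{s_1},\dots,E_{s_r}$ are divisors on $X$, and
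\item every other $f$-exceptional prime divisor $E$ satisfies $a(E,V,\Delta)<1$.
\end{enumerate}
If $q=3$, then $X$ can be taken to be smooth.
\end{lem}

\begin{proof}
Let
$$V_1:=\Proj_V\bigoplus_{m\ge0}\{h\in\Oo_V\mid\ord_S(h)\ge m\}.$$
Over $\Aa^q$ this is the weighted blow-up given by the star subdivision of the positive orthant at $w_S$. By Lemma \ref{lem:val}(3), the same description holds over every translate of $\Aa^q$. So $V_1$ is projective and locally toric, and $S$ is its only exceptional divisor over $V$.

Fix $j$. Over $\Aa^q$, the variety $V_1$ is toric for the coordinates $(x-s_j,y_2,\dots,y_{q-1},z)$. The vector $w_E=(1,0,\dots,0)+w_S$ is the sum of the generators of a two-dimensional cone of its fan. The star subdivision at $w_E$ extracts $E_{s_j}$ and keeps the fan simplicial. It modifies $V_1$ only along the fibre over $P_{s_j}$. These fibres are disjoint closed subsets of $V_1$, so the $r$ weighted blow-ups glue to a projective morphism $X\to V_1$. Then (1) and (2) hold, and (3) is vacuous.

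If $q=3$, we may instead construct $V_1$ by three blow-ups of smooth curves. First blow up $\Gamma$. Then, twice, blow up the intersection of the last exceptional divisor with the strict transform of the smooth surface $Q_1$. These blow-ups are toric in the charts above. The three exceptional divisors $S_1,S_2,S_3=S$ have weights $(0,1,i)$ for $i=1,2,3$, and
$$a(S_i,V,\Delta)=(1+i)-\frac23\cdot2i=1-\frac i3<1.$$
Let $X$ be the blow-up of this smooth threefold along the fibres of the $\Pp^1$-bundle $S\to\Gamma$ over $P_{s_1},\dots,P_{s_r}$. Locally this is again the star subdivision at $w_E$. So $X$ is smooth and satisfies (1)--(3).
\end{proof}

\begin{prop}\label{prop:pair}
Let $N$ be a positive integer, and let $b_1,\dots,b_r\in(0,1)$ satisfy $\sum b_j<2$. Let $X$ be as in Lemma \ref{lem:model}. Then there is a $\Qq$-divisor $B$ on $X$ with the following properties.
\begin{enumerate}
\item $(X,B)$ is a klt log Fano pair with a klt $\Qq$-complement.
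\item If $1\le n\le N$ and $|-nK_X-\lf(n+1)B\rf|\ne\emptyset$, then
$$\sum_{j=1}^r\varphi_q\big((n+1)b_j\big)\le2n.$$
\end{enumerate}
\end{prop}

\begin{proof}
Write $E_j:=E_{s_j}$. Choose rational numbers $\beta_j\in(b_j,1)$ with $\sum\beta_j<2$, and put
$$\Theta:=\Delta+\sum_{j=1}^r\frac{\beta_j}{q}F_{s_j},\qquad K_X+\Theta_X:=f^*(K_V+\Theta).$$
By Lemma \ref{lem:val}, we have $\mult_S\Theta_X=1$ and $\mult_{E_j}\Theta_X=\beta_j$. By Lemma \ref{lem:model}(3), the other exceptional divisors also have positive coefficients in $\Theta_X$. All exceptional divisors lie over $\Gamma\subseteq\Supp\Theta$. So $\Theta_X$ is effective and has the same support as $f^*\Theta$. The pair $(X,\Theta_X)$ is lc by Lemma \ref{lem:lc}. By \eqref{eq:class}, the divisor
$$-(K_X+\Theta_X)\sim_\Qq\frac{2-\sum\beta_j}{q}f^*F$$
is nef.

The divisor $\Theta$ is ample. Since $V$ is smooth and $f$ is projective, there is an effective exceptional divisor $R$ such that $-R$ is $f$-ample \cite[Lemma 2.62]{KM98}. For a small rational $\delta>0$, the divisor $A:=f^*\Theta-\delta R$ is ample and effective, and $\Supp A=\Supp\Theta_X$. Put
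$$B:=\Theta_X-\epsilon A,$$
where $\epsilon>0$ is rational and so small that $B\ge0$ and
\begin{equation}\label{eq:coeff}
\mult_SB\ge\frac{N}{N+1},\qquad\mult_{E_j}B\ge b_j\quad(1\le j\le r).
\end{equation}

(1) The divisor $-(K_X+B)=-(K_X+\Theta_X)+\epsilon A$ is ample. There is $\eta\in(0,1)$ with $B\le(1-\eta)\Theta_X$. Choose $m>1/\eta$ such that $-m(K_X+B)$ is very ample, and let $G$ be a general member of its linear system. By Lemma \ref{lem:toric}, $X$ is $\Qq$-factorial and klt, and $(X,G)$ is lc. For every prime divisor $E$ over $X$ we get
$$a\Big(E,X,B+\frac1mG\Big)\ge(1-\eta)\,a(E,X,\Theta_X)+\frac1m\,a(E,X,G)+\Big(\eta-\frac1m\Big)a(E,X,0)>0.$$
So $(X,B)$ is klt, and $(X,B+\frac1mG)$ is a klt $\Qq$-complement.

(2) By hypothesis there is $D_X\in|-nK_X|$ with $D_X\ge\lf(n+1)B\rf$. Put $D:=f_*D_X\in|-nK_V|$. Since $nK_X+D_X$ is principal,
$$K_X+\frac1nD_X=f^*\Big(K_V+\frac1nD\Big).$$
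As $n\le N$, \eqref{eq:coeff} gives $\mult_SD_X\ge n$, that is, $a(S,V,\frac1nD)\le0$. Let $M$ be as in Proposition \ref{prop:rigid}, and let $m_j$ be its multiplicity at $s_j^q$. Then
$$qm_j=\mult_{E_j}D_X\ge\lf(n+1)b_j\rf.$$
Since $m_j$ is an integer, $qm_j\ge\varphi_q((n+1)b_j)$. The points $s_j^q$ are distinct, so
\[\sum_{j=1}^r\varphi_q\big((n+1)b_j\big)\le q\deg M=2n.\qedhere\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:low}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the sequence $(b_j)$ of Lemma \ref{lem:explicit}, and keep only the finitely many terms with $(N+1)b_j\ge1$. Their sum is less than $2$. For $n\le N$, each discarded term satisfies $\varphi_q((n+1)b_j)=0$. So the remaining terms still satisfy
$$\sum_j\varphi_q\big((n+1)b_j\big)>2n\qquad(1\le n\le N).$$
Apply Proposition \ref{prop:pair} to them. We obtain a klt log Fano pair $(X,B)$ of dimension $q$ with a klt $\Qq$-complement, such that $|-nK_X-\lf(n+1)B\rf|=\emptyset$ for $1\le n\le N$. The variety $X$ is birational to $V$, hence rational, and it is $\Qq$-factorial by Lemma \ref{lem:toric}.

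If $d>q$, take $(X\times\Pp^{d-q},B\times\Pp^{d-q})$. The variety is again rational and locally toric. The pair is log Fano, and the klt condition is preserved by smooth pullback. The linear systems in question are empty by the K\"unneth formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Take $(b_j)$ and $n_0$ from Lemma \ref{lem:asymptotic}. The terms with $(N+1)b_j\ge1$ are finite in number, have sum less than $2$, and satisfy $\sum_j\varphi_q((n+1)b_j)>2n$ for $n_0\le n\le N$. Proposition \ref{prop:pair} gives the required pair. If $q=3$, we use the smooth model of Lemma \ref{lem:model}.
\end{proof}

\begin{rem}\label{rem:limits}
(1) Each variety $X$ of Lemma \ref{lem:model}, with the zero boundary, has a $q$-complement. By Lemma \ref{lem:lc} and \eqref{eq:class}, one can take the crepant pullback of $\Delta+\frac1q(F_0+F_\infty)$. The unboundedness comes from the coefficients $b_j$, which tend to $0$. So our examples do not contradict the analogues of the theorems of \cite{Bir19,HLS19} in positive characteristic.

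(2) For $q=2$, the mean value $\mu$ in the proof of Lemma \ref{lem:asymptotic} is zero. Our argument therefore gives no example in dimension two.
\end{rem}

\section{Proof of Theorem \ref{thm:local}}\label{sec5}

We pass to cones.

\begin{prop}\label{prop:cone}
Let $(X,B)$ be a klt log Fano pair of positive dimension, and let $r$ be a positive integer such that $L:=-r(K_X+B)$ is very ample. Let
$$C:=\Spec\bigoplus_{m\ge0}H^0(X,mL)$$
be the cone with vertex $o$, and let $B_C$ be the cone over $B$. Then $(C,B_C)$ is klt. If $(o\in C,B_C)$ has an $n$-complement, then $|-nK_X-\lf(n+1)B\rf|\ne\emptyset$.
\end{prop}

\begin{proof}
The first assertion is the standard fact that the cone over a klt log Fano pair, polarized by a multiple of $-(K_X+B)$, is klt \cite[Lemma 3.1]{Kol13}.

Let $\tilde C:=\Spec_X\bigoplus_{m\ge0}\Oo_X(mL)$. The morphism $g:\tilde C\to C$ contracts the zero section $E\cong X$ to $o$ and is an isomorphism elsewhere. We have $E|_E\sim-L$. The strict transform $\tilde B$ of $B_C$ is the pullback of $B$ under the $\Aa^1$-bundle $\tilde C\to X$.

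Let $(C,B_C^+)$ be an $n$-complement near $o$, and let $\tilde B^+$ be the strict transform of $B_C^+$. Put $a:=a(E,C,B_C^+)\ge0$. On a neighborhood of $E$ we have
$$n(K_{\tilde C}+E)+n\tilde B^+-naE=ng^*(K_C+B_C^+)\sim0.$$
In particular, $na$ is an integer. The divisor $G:=n\tilde B^+-\lf(n+1)\tilde B\rf$ is effective and integral, and its support does not contain $E$. Over the smooth locus of $X$, both $\tilde C$ and $E$ are smooth. Restricting to $E$ there gives
$$nK_X+\lf(n+1)B\rf+G|_E+naL\sim0.$$
Since $X$ is normal, this linear equivalence of Weil divisors extends to $X$. As $G|_E$ is effective and $L$ is very ample, $-nK_X-\lf(n+1)B\rf$ is linearly equivalent to an effective divisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Apply Proposition \ref{prop:cone} to the $q$-dimensional pair of Theorem \ref{thm:main} if $q\ge5$, and to the pair of Theorem \ref{thm:low} if $q\in\{3,4\}$.
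\end{proof}

\end{document}
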